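\documentclass[11pt]{amsart}
\usepackage[top=1.2in, bottom=1.5in, left=1.4in, right=1.4in]{geometry}
\usepackage{amsfonts, amssymb, amsmath}

\numberwithin{equation}{section}

\def \R {\mathbb{R}}
\def \vol {{\rm vol}}
\def \tr {{\rm tr}}
\def \Id {{\rm Id}}
\def \etc {,\ldots,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Non-central sections in arbitrary codimension]{Non-central sections of the regular $n$-simplex in arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Volume, non-central section, simplex, John ellipsoid}
\subjclass[2020]{Primary: 52A38, 52A40. Secondary: 52A20}

\begin{abstract}
We determine, in every codimension, the $k$-dimensional sections of maximal volume of the regular $n$-simplex of side-length $\sqrt 2$ at a prescribed distance $t$ from the centroid, provided that $t^2 \ge t_k^2 + (\frac{36}{k+1})^2$. Here $t_k$ is the distance of the $k$-faces from the centroid. The maximal sections are regular $k$-simplices which lie in a $(k+1)$-face and are parallel to one of its facets. The range of $t$ is optimal up to the value of the constant $36$. The same conclusion holds for all $k \ge 2$ if $t \ge t_1$. For $k=1$ we find the maximum at all distances.
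\end{abstract}

\maketitle

\section{Introduction}

Which sections of a classical convex body have extremal volume? The question came out of the work on the Busemann-Petty and slicing problems, and it is asked for subspaces of all dimensions. \\

The minimal central sections of the cube in every dimension are due to Vaaler \cite{V}, and its maximal hyperplane sections to Ball \cite{B1}, who also studied higher codimensions \cite{B2}. Meyer and Pajor \cite{MP} treated the $l_p^n$-balls. For the regular simplex, the largest hyperplane sections through the centroid were identified by Webb \cite{W} and the smallest ones, very recently, by Ambrus and G\'argy\'an \cite{AG}. Webb also noticed that two theorems of Ball \cite{B3}, \cite{B4} together imply that no $k$-dimensional section of the regular simplex is larger than a $k$-face. We refer to the survey of Nayar and Tkocz \cite{NT} for this and for further results. \\

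The problem is harder if the distance $t$ of the section from the center is prescribed. For very large $t$, maximal hyperplane sections were found by Moody, Stone, Zach and Zvavitch \cite{MSZZ} for the cube, by Liu and Tkocz \cite{LT} for the cross-polytope and by K\"onig \cite{K1} for the simplex. The work closest to ours is K\"onig's paper \cite{K2}. It shows for $n \ge 5$ that the maximal hyperplanes are parallel to a facet as soon as $t > \sqrt{\frac{n-2}{3(n+1)}}$, a condition under which at most two vertices are cut off. Hyperplanes very close to the centroid were treated by Dirksen \cite{D} and by Brazitikos and Pandis \cite{BP}. The proofs in \cite{K1} and \cite{K2} optimize an explicit formula for hyperplane sections, and this formula gains one alternating term with every vertex that is cut off. In this paper we replace it by an inequality. This allows any number of vertices to be cut off, and it applies to sections of any codimension. \\

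We need some notation. Let $e_1 \etc e_{n+1}$ be the unit vector basis of $\R^{n+1}$ and $|\cdot|$ the Euclidean norm. The regular $n$-simplex of side-length $\sqrt 2$ is
$$\Delta^n := \Big\{ x \in \R^{n+1} \ \Big| \ x_j \ge 0 , \ \sum_{j=1}^{n+1} x_j =1 \Big\} \ , $$
with centroid $c = \frac 1 {n+1}(1 \etc 1)$. For $1 \le k < n$, a {\it $k$-flat} is a $k$-dimensional affine subspace $F$ of the affine hull of $\Delta^n$, and we put
$$A(F) := \vol_k(F \cap \Delta^n) \ . $$
The $k$-faces of $\Delta^n$ have volume $\frac{\sqrt{k+1}}{k!}$. Their distance from $c$ is
$$t_k := \sqrt{\frac{n-k}{(k+1)(n+1)}} \ , $$
and $t_0 = \sqrt{\frac n {n+1}}$ is the distance of the vertices. For $t_k < t < t_0$, let $\tau = \tau(t)$ be the unique solution in $(0,1)$ of
\begin{equation}\label{eq1.1}
(1-\tau)^2 + \frac{\tau^2}{k+1} = t^2 + \frac 1 {n+1} \ .
\end{equation}
The $k$-flat
$$F_t := \Big\{ x \ \Big| \ x_1 = 1-\tau , \ \sum_{j=2}^{k+2} x_j = \tau , \ x_j = 0 \text{ for } j > k+2 \Big\}$$
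has distance $t$ from $c$. It meets $\Delta^n$ in a regular $k$-simplex of side-length $\sqrt 2 \, \tau$, which lies in a $(k+1)$-face and is parallel to a facet of that face. Our main result is the following.

\begin{theorem}\label{th1}
Let $2 \le k < n$ and $0 < t < t_0$. Assume that one of the conditions
$$ {\rm (a)} \quad t^2 \ge t_k^2 + \Big(\frac{36}{k+1}\Big)^2 \ , \qquad \qquad {\rm (b)} \quad t \ge t_1 $$
is satisfied. Then every $k$-flat $F$ at distance $t$ from the centroid satisfies
$$A(F) \le A(F_t) = \frac{\sqrt{k+1}}{k!} \ \tau^k \ . $$
Equality holds if and only if $F$ is obtained from $F_t$ by a permutation of the coordinates.
\end{theorem}

At $t = t_k$ the $k$-faces are maximal. Condition (a) covers all larger distances except for an interval of length at most $\frac{36}{k+1}$, whatever $n$ is. Some interval has to be excluded: the constant $36$, which we have not optimized, cannot be replaced by $2$. See the Remark at the end of Section 4.

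For hyperplanes, (a) holds whenever $t \ge \frac{37} n$, whereas the lower bound for $t$ in \cite{K2} tends to $\frac 1 {\sqrt 3}$. For $k \ge 63$, (a) contains the range $t > t_2$ of \cite{K2}, now in every codimension. Condition (b) is the range of \cite{K1}, again in every codimension. For $k \ge 2$ we do not determine the maximal sections at the distances which satisfy neither (a) nor (b). \\

Lines behave differently, and for them all distances can be handled.

\begin{proposition}\label{prop1.2}
Let $k=1$, $n \ge 2$, $0 \le t < t_0$ and $r := t^2 + \frac 1 {n+1}$. The maximum of $A(F)$ over all lines $F$ at distance $t$ from the centroid is
$$ \left\{\begin{array}{l@{\qquad}l}
(1-r)^{-1/2} \ , & r \le \frac 1 2 \ , \\[1mm]
\frac 1 {2 \sqrt 3} \Big( \sqrt{r - \frac 1 3} + \sqrt{r - \frac 1 2} \, \Big)^{-1} \ , & \frac 1 2 < r \le \frac{19}{32} \ , \\[2mm]
\sqrt 2 \, \tau \ , & \frac{19}{32} \le r < 1 \ .
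\end{array}\right. $$
\end{proposition}

The following conventions are used in all proofs. \\

{\bf General Assumption.} We write $d := k+1$. The $k$-flat $F$ has distance $t<t_0$ from $c$, and $y$ is its point nearest to $c$. Then $y$ is also its point nearest to the origin, and $|y|^2 = t^2 + \frac 1 {n+1}$. We put $z := y/|y|^2$ and $s := |z|^2 = 1/|y|^2$, and we order the coordinates so that $z_1 \ge z_2 \ge \cdots \ge z_{n+1}$. \\

Thus $s>1$ and
\begin{equation}\label{eq1.2}
\sum_{j=1}^{n+1} x_j = \sum_{j=1}^{n+1} z_j x_j = 1 \quad \text{for all } x \in F \ .
\end{equation}
The condition $t > t_k$ is equivalent to $s < d$, and $t \ge t_1$ is equivalent to $s \le 2$. \\

In Section 2 we bound $A(F)$ by an expression which looks like the volume of a hyperplane section of a $(k+1)$-face, except that the vertices of $\Delta^n$ enter with fractional weights. As in Webb's observation, the starting point is the ellipsoid of maximal volume in the section. Section 3 contains the scalar inequalities needed to maximize this expression. Theorem \ref{th1} is proved in Section 4, and Proposition \ref{prop1.2} in Section 5.

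\section{A volume estimate for sections of the $n$-simplex}

We use Ball's theorem on volume ratios \cite{B3} in the following form. Let $P \subset \R^k$ be a convex body and $x_0 + T(B_2^k)$ its inscribed ellipsoid of maximal volume, where $T$ is symmetric and positive definite. Then
\begin{equation}\label{eq2.1}
\vol_k(P) \le \frac{k^{k/2} \, d^{d/2}}{k!} \ \det T \ .
\end{equation}
For a vector $v$, we denote the matrix $v v^T$ by $v^{\otimes 2}$.

\begin{proposition}\label{prop2.1}
Let $P \subset \R^k$ be a convex body and let $\lambda_1 \etc \lambda_m$ be affine functions on $\R^k$ which are non-negative on $P$ and have sum $1$. Let $Y_1 \etc Y_m \in \R^k$ be such that $x - \sum_j \lambda_j(x) Y_j$ does not depend on $x$, and put $v_j := (1,Y_j) \in \R^d$. Then there are weights $\omega_j \in [0,1]$ with $\sum_j \omega_j = d$ such that $S := \sum_j \omega_j v_j^{\otimes 2}$ is invertible, $\langle S^{-1} v_j , v_j \rangle = 1$ whenever $\omega_j > 0$, and
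$$ \big( k! \ \vol_k(P) \big)^2 \le \det S \ . $$
\end{proposition}

The weights are those of an optimal design in the sense of Kiefer and Wolfowitz \cite{KW}. The trace estimate in the proof follows the idea of Ball \cite{B4}.

\begin{proof}
By assumption the $Y_j$ affinely span $\R^k$. Choose $\omega_j \ge 0$ with sum $d$ so that $\det S$ is maximal. Then $\det S > 0$. The partial derivatives of $\ln \det S$ are the numbers $\langle S^{-1} v_j, v_j \rangle$. They take their largest value at every $j$ with $\omega_j>0$, and $\sum_j \omega_j \langle S^{-1} v_j, v_j \rangle = d$. Hence
$$\langle S^{-1} v_j, v_j \rangle \le 1 \ , \quad \text{with equality if } \omega_j > 0 \ . $$
Since $S - \omega_j v_j^{\otimes 2}$ is positive semidefinite, it follows that $\omega_j \le 1$.

A common translation of the $Y_j$ changes neither the hypothesis nor $\det S$. Applying $U \in GL(k)$ to $P$ and to all $Y_j$ multiplies both sides of the asserted inequality by $(\det U)^2$. Neither operation changes the numbers $\langle S^{-1} v_j, v_j \rangle$. We may therefore assume that $\sum_j \omega_j Y_j = 0$ and $\sum_j \omega_j Y_j^{\otimes 2} = \Id$. Then $\det S = d$ and $|Y_j|^2 \le 1 - \frac 1 d = \frac k d$ for all $j$.

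Let $x_0 + T(B_2^k)$ be the maximal ellipsoid in $P$. As $\lambda_j \ge 0$ on it, $|T \nabla \lambda_j| \le \lambda_j(x_0)$. The hypothesis gives $\sum_j Y_j (\nabla \lambda_j)^T = \Id$, and so
$$\tr \, T = \sum_j \langle T \nabla \lambda_j , Y_j \rangle \le \sqrt{\frac k d} \ \sum_j \lambda_j(x_0) = \sqrt{\frac k d} \ . $$
By the arithmetic-geometric mean inequality, $\det T \le (kd)^{-k/2}$. Now \eqref{eq2.1} yields $k! \, \vol_k(P) \le \sqrt d$.
\end{proof}

The next inequality is due to Ball, see \cite{B2} and Barthe \cite{Ba}. We include the short proof.

\begin{lemma}\label{lem2.2}
Let $v_j$, $\omega_j$ and $S$ be as in Proposition \ref{prop2.1} and let $\sigma_j > 0$. Then
$$\det \Big( \sum_j \omega_j \sigma_j v_j^{\otimes 2} \Big) \ge \det S \ \prod_j \sigma_j^{\omega_j} \ . $$
\end{lemma}

\begin{proof}
Replacing $v_j$ by $S^{-1/2} v_j$, we may assume that $S = \Id$ and that $|v_j| = 1$ whenever $\omega_j>0$. Let $f_1 \etc f_d$ be an orthonormal basis of eigenvectors of the matrix on the left. Since $\sum_j \omega_j \langle v_j, f_i \rangle^2 = 1$, the $i$-th eigenvalue satisfies
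$$\sum_j \omega_j \langle v_j, f_i \rangle^2 \sigma_j \ge \prod_j \sigma_j^{\omega_j \langle v_j, f_i \rangle^2} \ . $$
Take the product over $i$.
\end{proof}

For weights $\omega_j \ge 0$ with sum $d$, and numbers $b_j$ which are positive whenever $\omega_j>0$, we define
\begin{equation}\label{eq2.2}
\Phi(b,\omega) := \prod_j b_j^{-2 \omega_j} \ \Big[ (d+1) \sum_j \omega_j b_j^2 - \Big( \sum_j \omega_j b_j \Big)^2 \Big] \ .
\end{equation}
Indices with $\omega_j = 0$ are omitted here. Let $L$ be the linear subspace parallel to $F$. Let $Q : \R^{n+1} \to \R^k$ be the orthogonal projection onto $L$, written in an orthonormal basis of $L$, and put $q_j := Q e_j$. Then $\sum_j q_j^{\otimes 2} = \Id$.

\begin{proposition}\label{prop2.3}
Assume that $A(F)>0$. Let $h > 1$ and $b_j := \frac{h - z_j}{h-1}$. \\
i) If $h > z_1$, there are $\omega_j \in [0,1]$ with sum $d$ such that
$$\big( k! \, A(F) \big)^2 \le \prod_j b_j^{-2 \omega_j} \ \sum_j \omega_j b_j^2 \le \Phi(b,\omega) \ . $$
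ii) If $h = z_1 > z_2$, there are $\omega_j \in [0,1]$ with sum $d$ and $\omega_1 = 0$ such that
$$\big( k! \, A(F) \big)^2 \le \Phi(b,\omega) \ . $$
If, in addition, all $b_j$ with $\omega_j>0$ are equal, then
\begin{equation}\label{eq2.3}
\big( k! \, A(F) \big)^2 \le \Phi(b,\omega) \ \det \Big( \sum_j \omega_j q_j^{\otimes 2} \Big) \ .
\end{equation}
\end{proposition}

\begin{proof}
The map $Q$ is an isometry from $F$ onto $\R^k$. We identify the two spaces by means of it and take $P := F \cap \Delta^n$. The affine functions $\lambda_j(x) := b_j x_j$ are non-negative on $P$, and by \eqref{eq1.2} their sum is $1$ on $F$. For given weights we write $B_1 := \sum_j \omega_j b_j$ and $B_2 := \sum_j \omega_j b_j^2$. \\

i) Put $Y_j := q_j/b_j$. Then $\sum_j \lambda_j(x) Y_j = Qx$. Proposition \ref{prop2.1} and Lemma \ref{lem2.2} with $\sigma_j = b_j^2$ give weights $\omega_j$ with
$$\big( k! \, A(F) \big)^2 \le \prod_j b_j^{-2\omega_j} \ \det \Big( \sum_j \omega_j (b_j,q_j)^{\otimes 2} \Big) \le \prod_j b_j^{-2\omega_j} \ B_2 \ \det \Big( \sum_j \omega_j q_j^{\otimes 2} \Big) \ . $$
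The second step is Fischer's inequality: the determinant of a positive semidefinite matrix is at most the product of the determinants of its diagonal blocks. The last determinant is at most $1$ because $\omega_j \le 1$. Finally $B_1^2 \le d B_2$, so that $B_2 \le (d+1) B_2 - B_1^2$. \\

ii) Now $b_1 = 0$, and we only use the indices $j \ge 2$. Put $Y_j := (q_j - q_1)/b_j$. For $x \in F$,
$$\sum_{j \ge 2} \lambda_j(x) Y_j = \sum_{j \ge 2} x_j (q_j - q_1) = Qx - q_1 \ . $$
As before we obtain weights with
$$\big( k! \, A(F) \big)^2 \le \prod_{j \ge 2} b_j^{-2\omega_j} \ \det \Big( \sum_{j \ge 2} \omega_j (b_j,q_j-q_1)^{\otimes 2} \Big) \ . $$
The linear map $(\beta,q) \mapsto (\beta, q + \frac{B_1}{B_2} \beta q_1)$ has determinant $1$. It sends $(b_j,q_j-q_1)$ to $(b_j, q_j - \varepsilon_j q_1)$, where $\varepsilon_j := 1 - \frac{B_1}{B_2} b_j$. Fischer's inequality therefore gives
\begin{equation}\label{eq2.4}
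\big( k! \, A(F) \big)^2 \le \prod_{j \ge 2} b_j^{-2\omega_j} \ B_2 \ \det \Big( \sum_{j \ge 2} \omega_j (q_j - \varepsilon_j q_1)^{\otimes 2} \Big) \ .
\end{equation}
If all $b_j$ with $\omega_j > 0$ are equal, the corresponding $\varepsilon_j$ vanish and $B_1^2 = dB_2$. Then \eqref{eq2.4} is \eqref{eq2.3}.

In general, define $D : \R^{n+1} \to \R^n$ by $(Dx)_j := \sqrt{\omega_j} \, (x_j - \varepsilon_j x_1)$ for $j \ge 2$. The matrix in \eqref{eq2.4} is $Q D^T D Q^T$, the compression of $D^T D$ to $L$. We have $D D^T = {\rm diag}(\omega_j) + w^{\otimes 2}$ with $w := (\sqrt{\omega_j} \, \varepsilon_j)_{j \ge 2}$. Hence the largest eigenvalue of $D^T D$ is at most $1 + |w|^2$, and all others are at most $1$. By the minimax principle the same is true for the compression. Its determinant is thus at most
$$1 + |w|^2 = 1 + \sum_{j \ge 2} \omega_j \varepsilon_j^2 = 1 + d - \frac{B_1^2}{B_2} \ . $$
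Inserting this into \eqref{eq2.4} proves ii).
\end{proof}

Nothing is lost in ii) for $F = F_t$. In that case $z = s(1-\tau, \frac \tau d \etc \frac \tau d, 0 \etc 0)$, the weights are $\omega_2 = \cdots = \omega_{d+1} = 1$, the corresponding $b_j$ equal $\frac 1 \tau$, and $\Phi(b,\omega) = d \, \tau^{2k}$.

\section{Prerequisites}

Throughout this section $1 < s < d$. The function $p(u) := (1-u)^2 + \frac{u^2} d$ is strictly convex with $p(0) = 1$ and $p(1) = \frac 1 d$. By \eqref{eq1.1}, $\tau$ is the solution of $p(\tau) = \frac 1 s$ in $(0,1)$, and $p < \frac 1 s$ on $(\tau,1]$. We first describe $\tau$ as a maximum.

\begin{lemma}\label{lem3.1}
Let $h > 1$ and $\zeta \in \R$ satisfy $h^2 + d \zeta^2 \le s$. Then $\frac{h-1}{h-\zeta} \le \tau$. Equality implies $h = s(1-\tau)$, $\zeta = \frac{s \tau} d$ and $h^2 + d\zeta^2 = s$.
\end{lemma}

\begin{proof}
Since $|\zeta| < 1$, the number $u := \frac{h-1}{h-\zeta}$ lies in $(0,1)$. By the Cauchy-Schwarz inequality,
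$$1 = \big( (1-u) h + u \zeta \big)^2 \le p(u) \, (h^2 + d \zeta^2) \le p(u) \, s \ . $$
Hence $u \le \tau$. If $u = \tau$, both inequalities are equalities. Then $(h,\zeta)$ is a multiple of $(1-\tau, \frac \tau d)$, and the factor is $s$.
\end{proof}

We shall twice use the following identity. If $\sum_j \omega_j = d$, $S_1 := \sum_j \omega_j \alpha_j$ and $S_2 := \sum_j \omega_j \alpha_j^2$, then
\begin{align}\label{eq3.1}
(d+1) \sum_j \omega_j (1+\alpha_j)^2 - \Big( \sum_j \omega_j (1+\alpha_j) \Big)^2 & = d + 2 S_1 + (d+1) S_2 - S_1^2 \\
& = (d+1)(1+S_2) - (S_1-1)^2 \ . \nonumber
\end{align}
The next two propositions estimate $\Phi$. The first one is needed under condition (a), the second one under condition (b).

\begin{proposition}\label{prop3.2}
Let $d \ge 36$, $0 \le \zeta < 1 < h$ and $h \ge 6 \zeta$. Let $\omega_j \ge 0$ have sum $d$, and let $\xi_j$ be real numbers with
$$\sum_j \omega_j \xi_j^2 \le d \zeta^2 \quad \text{and} \quad \xi_j - \zeta \le \frac{10}{11} (h - \zeta) \ \text{ for all } j \ . $$
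Then $b_j := \frac{h-\xi_j}{h-1}$ satisfies
$$\Phi(b,\omega) \le d \, \Big( \frac{h-1}{h-\zeta} \Big)^{2k} \ . $$
Equality implies that $\xi_j = \zeta$ whenever $\omega_j > 0$.
\end{proposition}

\begin{proof}
Put $\alpha_j := \frac{\zeta - \xi_j}{h - \zeta} \ge - \frac{10}{11}$, so that $b_j = \frac{h-\zeta}{h-1} (1+\alpha_j)$. Let $S_1$, $S_2$ be as in \eqref{eq3.1}. The hypothesis $\sum_j \omega_j (\xi_j^2 - \zeta^2) \le 0$ means that $(h - \zeta) S_2 \le 2 \zeta S_1$. If $\zeta>0$, this gives $S_1 \ge \frac 5 2 S_2$. If $\zeta = 0$, it gives $S_2 = 0$ and hence $S_1=0$. So $S_1 \ge \frac 5 2 S_2$ in both cases.

The function
$$\frac{\alpha - \ln(1+\alpha)}{\alpha^2} = \int_0^1 \frac{v \ dv}{1 + v \alpha}$$
is decreasing in $\alpha>-1$. Its value at $\alpha = -\frac{10}{11}$ is $1.21 \, (\ln 11 - \frac{10}{11}) < 1.81 < \frac{11} 6$. Therefore
$$\prod_j (1+\alpha_j)^{-2 \omega_j} \le \exp \Big( -2 S_1 + \frac{11} 3 S_2 \Big) \ . $$
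The expression in \eqref{eq3.1} is at most $d \exp \big( \frac 2 d S_1 + (1 + \frac 1 d) S_2 \big)$. Since $\Phi$ is homogeneous of degree $2-2d = -2k$ in $b$, we conclude that
$$\Phi(b,\omega) \le d \, \Big( \frac{h-1}{h-\zeta} \Big)^{2k} \exp \Big( - 2 \Big(1 - \frac 1 d\Big) S_1 + \Big(\frac{14} 3 + \frac 1 d\Big) S_2 \Big) \ . $$
The exponent is at most $(\frac 6 d - \frac 1 3) S_2 \le - \frac 1 6 S_2$. This proves both assertions.
\end{proof}

\begin{proposition}\label{prop3.3}
Let $d \ge 3$, $s \le 2$ and $h>1$. Let $\omega_j \ge 0$ have sum $d$, and let $\xi_j < 1$ satisfy $h^2 + \sum_j \omega_j \xi_j^2 \le s$. Then $b_j := \frac{h-\xi_j}{h-1}$ satisfies
$$\Phi(b,\omega) \le d \, \tau^{2k} \ . $$
Equality implies that $b_j = \frac 1 \tau$ whenever $\omega_j > 0$.
\end{proposition}

\begin{proof}
i) We first reduce the problem to one variable. Put $\mu := h-1$ and $\alpha_j := \frac{1-\xi_j} \mu > 0$, so that $b_j = 1+\alpha_j$. Let $S_1$, $S_2$ be as in \eqref{eq3.1}, and let
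$$R := \sqrt{1+S_2} > 1 \ , \qquad \kappa := \sqrt{d+1-s} \ . $$
Note that $2 \le d-1 \le \kappa^2 < d$. The hypothesis reads $d+1 - 2 \mu (S_1-1) + \mu^2 R^2 \le s$. Hence $2\mu(S_1-1) \ge \kappa^2 + \mu^2 R^2 \ge 2 \kappa \mu R$, that is,
$$S_1 \ge X := 1 + \kappa R \ . $$
Consequently the expression in \eqref{eq3.1} is at most $(d+1-\kappa^2) R^2 = s R^2$.

The function $g(\alpha) := \frac{\ln(1+\alpha)} \alpha = \int_0^1 \frac{dv}{1+v\alpha}$ is positive, decreasing and convex. By Jensen's inequality with the weights $\omega_j \alpha_j / S_1$,
$$\sum_j \omega_j \ln(1+\alpha_j) \ge S_1 \, g \Big( \frac{S_2}{S_1} \Big) \ge X g(\alpha) \ , \quad \text{where } \alpha := \frac{R^2-1} X \ . $$
We regard $X$ and $\alpha$ as functions of $R$. We have shown that
\begin{equation}\label{eq3.2}
\Phi(b,\omega) \le s \, e^{-2 H(R)} \ , \qquad H(R) := X g(\alpha) - \ln R \ .
\end{equation}
By the Cauchy-Schwarz inequality, $X^2 \le S_1^2 \le d S_2$, so that $\frac X \alpha \le d$. The function $\frac X \alpha = \frac{(1+\kappa R)^2}{R^2-1}$ decreases strictly from $\infty$ to $\kappa^2<d$ on $(1,\infty)$. Thus $R \ge R_*$, where $R_*$ is defined by $\frac X \alpha = d$. \\

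ii) We compute $H(R_*)$. At $R_*$ we have $X = d \alpha$ and $R^2 = 1 + d\alpha^2$, and therefore
$$s R^2 = (d+1) R^2 - (X-1)^2 = d (1+\alpha)^2 \ . $$
This says that $p(\frac 1 {1+\alpha}) = \frac 1 s$, so that $1+\alpha = \frac 1 \tau$. It follows that
$$s \, e^{-2H(R_*)} = s R^2 (1+\alpha)^{-2d} = d \, \tau^{2k} \ . $$

iii) We claim that $H'(R) > 0$ for $R \ge R_*$. For all $R$ we have $R^2 = 1 + \alpha X$, and thus
\begin{equation}\label{eq3.3}
(X-1)^2 = \kappa^2 (1 + \alpha X) \ .
\end{equation}
As $\kappa^2 \ge 2$, this gives $X^2 - 2(1+\alpha) X \ge 1$, and so $X > 2 + 2\alpha$. For $R \ge R_*$ we also have $\kappa^2 \ge d-1 \ge \frac X \alpha - 1$. Then \eqref{eq3.3} gives $(\alpha-2) X \ge \kappa^2 - 1$, and so $\alpha > 2$.

Now $X' = \kappa$ and $\alpha' = (2R - \kappa \alpha)/X$. Using $\kappa R = X-1$ and $R^2 = 1+\alpha X$, we find
\begin{align*}
R H'(R) & = (X-1) \big( g(\alpha) - \alpha g'(\alpha) \big) + 2 (1+\alpha X) g'(\alpha) - 1 \\
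& = X \big( g(\alpha) + \alpha g'(\alpha) \big) - g(\alpha) + (\alpha+2) g'(\alpha) - 1 \ .
\end{align*}
Since $g(\alpha) + \alpha g'(\alpha) = \frac 1 {1+\alpha}$ and $X>2+2\alpha$, this yields
\begin{align*}
(1+\alpha) R H'(R) & = X - \alpha + \frac 2 \alpha - \frac{2 (1+\alpha)^2}{\alpha^2} \ln(1+\alpha) \\
& > \frac{2 (1+\alpha)^2}{\alpha^2} \Big[ \frac \alpha 2 + \frac \alpha {2 (1+\alpha)^2} - \ln(1+\alpha) \Big] \ .
\end{align*}
At $\alpha = 2$ the bracket equals $\frac{10} 9 - \ln 3 > 0$. For $\alpha \ge 2$ its derivative is at least $\frac 1 2 - \frac 1 {18} - \frac 1 3 > 0$. This proves the claim. \\

Together with \eqref{eq3.2} and ii), the claim gives $\Phi(b,\omega) \le d \, \tau^{2k}$. Equality forces $R = R_*$, and then $X^2 = S_1^2 = d S_2$. In that case all $\alpha_j$ with $\omega_j>0$ are equal to $\frac X d = \frac 1 \tau - 1$.
\end{proof}

\section{Proof of Theorem 1.1}

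\begin{proof}
Each of the conditions (a) and (b) implies $t>t_k$, that is, $s < d$. We may assume that $A(F) > 0$. Then $z_1 > 1$. Indeed, if all $z_j \le 1$, then by \eqref{eq1.2} the section is contained in the convex hull of the $e_j$ with $z_j = 1$. There are at most $s < k+1$ such vertices, and so $A(F) = 0$. We have to show that
$$V := \big( k! \, A(F) \big)^2 \le d \, \tau^{2k} \ . $$

i) Assume (b), so that $s \le 2$. As $z_1 > 1$, we have $z_j < 1$ for all $j \ge 2$. Apply Proposition \ref{prop2.3} ii) with $h = z_1$. Since $\omega_j \le 1$, we have $h^2 + \sum_{j \ge 2} \omega_j z_j^2 \le s$. Proposition \ref{prop3.3} now gives $V \le \Phi(b,\omega) \le d \, \tau^{2k}$. \\

In ii) to iv) we assume (a), which says that $\frac 1 s \ge \frac 1 d + (\frac{36} d)^2$. Put $\eta := 1-\tau$. Then $\frac 1 s = \eta^2 + \frac{\tau^2} d < \eta^2 + \frac 1 d$, and hence
\begin{equation}\label{eq4.1}
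d \eta > 36 \ , \qquad d > 36 \ , \qquad k \eta > 35 \ .
\end{equation}
Define $\zeta \in [0,1)$ by $d \zeta^2 = \sum_{j \ge 2} z_j^2 = s - z_1^2$. We distinguish three cases, according to the size of $z_1$ relative to $\zeta$ and to $z_2$. \\

ii) Suppose that $z_1 \ge 6 \zeta$ and $z_2 \le 0.9 \, z_1$. Apply Proposition \ref{prop2.3} ii) with $h = z_1$. We have $\sum_{j \ge 2} \omega_j z_j^2 \le d \zeta^2$, and $z_j - \zeta \le 0.9 \, (h - \zeta)$ for $j \ge 2$. By Proposition \ref{prop3.2} and Lemma \ref{lem3.1},
$$V \le \Phi(b,\omega) \le d \, \Big( \frac{z_1-1}{z_1-\zeta} \Big)^{2k} \le d \, \tau^{2k} \ . $$

iii) Suppose that $z_1 < 6 \zeta$. Put $\zeta_0 := \sqrt{s/d}$ and $h := 6.5 \, \zeta_0$. Then $\zeta < \zeta_0 < 1$ and $h > z_1$. Apply Proposition \ref{prop2.3} i). We have $\sum_j \omega_j z_j^2 \le s = d \zeta_0^2$, and $z_j - \zeta_0 \le 5 \zeta_0 = \frac{10}{11}(h-\zeta_0)$ for all $j$. Proposition \ref{prop3.2} gives $V \le d \, u^{2k}$, where
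$$u := \frac{h-1}{h-\zeta_0} \ , \qquad 1 - u = \frac 1 {5.5} \Big( \frac 1 {\zeta_0} - 1 \Big) \ . $$
We claim that $u < \tau$, or equivalently that $\zeta_0^{-1} > 1 + 5.5 \, \eta$. Since $\zeta_0^{-2} = \frac d s = d \eta^2 + (1-\eta)^2$, this is the inequality
$$d \eta > 13 + 29.25 \, \eta \ . $$
In the present case $s = z_1^2 + d \zeta^2 > 1 + \frac d {36} > 2$. Therefore $\eta^2 < \frac 1 s < \frac 1 2$, and the right side is less than $34$. The claim follows from \eqref{eq4.1}. Thus $V < d \, \tau^{2k}$. \\

iv) Suppose that $z_1 \ge 6 \zeta$ and $z_2 > 0.9 \, z_1$. Put $h := 1.1 \, z_1$, and define $\zeta_2 \in [0,\zeta]$ by $d \zeta_2^2 = \sum_{j \ge 3} z_j^2$. Let $b$ and $\omega$ be as in Proposition \ref{prop2.3} i). We replace the two large coordinates of $z$ by zero, putting
$$\xi := (0,0,z_3 \etc z_{n+1}) \ , \qquad b_j' := \frac{h - \xi_j}{h-1} \ . $$
Then $b_j \le b_j' \le 11 \, b_j$ for $j = 1, 2$, and $b_j' = b_j$ for $j \ge 3$. Since $\omega_1 + \omega_2 \le 2$,
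$$V \le \prod_j b_j^{-2\omega_j} \sum_j \omega_j b_j^2 \le 11^4 \prod_j (b_j')^{-2\omega_j} \sum_j \omega_j (b_j')^2 \le 11^4 \, \Phi(b',\omega) \ . $$
We have $\sum_j \omega_j \xi_j^2 \le d \zeta_2^2$, $h \ge 6 \zeta_2$ and $\xi_j - \zeta_2 \le \frac{10}{11} h - \zeta_2 \le \frac{10}{11}(h - \zeta_2)$. By Proposition \ref{prop3.2},
$$V \le 11^4 \, d \, u^{2k} \ , \qquad u := \frac{h-1}{h-\zeta_2} \ . $$
To compare $u$ with $\tau$, let $\tilde h := 1.2 \, h$. Then $\tilde h^2 = 1.7424 \, z_1^2 < z_1^2 + z_2^2$, and so $\tilde h^2 + d \zeta_2^2 \le s$. Lemma \ref{lem3.1} yields $\frac{1-\zeta_2}{\tilde h - \zeta_2} \ge \eta$. As $\tilde h - \zeta_2 \ge 1.2 \, (h-\zeta_2)$, it follows that
$$1 - u = \frac{1-\zeta_2}{h-\zeta_2} \ge 1.2 \, \eta \ , \qquad u \le \tau - \frac \eta 5 \le \tau \Big( 1 - \frac \eta 5 \Big) \ . $$
By \eqref{eq4.1},
$$V \le 11^4 \, e^{-2k\eta/5} \ d \, \tau^{2k} \le 11^4 \, e^{-14} \ d \, \tau^{2k} < d \, \tau^{2k} \ . $$

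v) It remains to discuss equality. Let $V = d \, \tau^{2k}$. Then we are in case i) or ii), with $h = z_1$. Let $J := \{ j \ | \ \omega_j > 0 \}$, and recall that $1 \notin J$. By the equality statements in Propositions \ref{prop3.2} and \ref{prop3.3}, we have $b_j = \frac 1 \tau$ for all $j \in J$. So the $z_j$ with $j \in J$ have a common value $\zeta'$, which satisfies
$$\frac{z_1-1}{z_1-\zeta'} = \tau \ , \qquad z_1^2 + d (\zeta')^2 = z_1^2 + \sum_{j \in J} \omega_j z_j^2 \le s \ . $$
Lemma \ref{lem3.1} shows that $z_1 = s(1-\tau)$, $\zeta' = \frac{s\tau} d > 0$ and $z_1^2 + d (\zeta')^2 = s$. The set $J$ has at least $d$ elements, and $|z|^2 = s$. Hence $J$ has exactly $d$ elements, $\omega_j = 1$ on $J$, and $z_j = 0$ for $j \notin J \cup \{1\}$. By the ordering of the coordinates, $J = \{2 \etc k+2\}$, and
$$y = \frac z s = \Big( 1-\tau, \frac \tau d \etc \frac \tau d, 0 \etc 0 \Big) \ . $$
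Now \eqref{eq2.3} gives $\det ( \sum_{j \in J} q_j^{\otimes 2} ) \ge 1$. Since $\sum_j q_j^{\otimes 2} = \Id$, we get $q_j = 0$ for all $j \notin J$. Thus $L$ consists of vectors which are supported in $J$ and have coordinate sum $0$. Having dimension $k$, it contains all of them. Therefore $F = y + L = F_t$.
\end{proof}

{\it Remark.} The order of magnitude in (a) cannot be improved. In $\Delta^d$, compare two hyperplane sections at distance $\gamma/\sqrt{d(d+1)}$ from the centroid, with $\gamma>0$ fixed. The first is orthogonal to the direction of the midpoint of an edge, the second to the direction of a vertex. By the formulas in \cite[Section 2]{K2}, the quotient of their volumes tends to
$$2 \, (\sqrt 2 + \gamma) \, \exp \big( -1 - (\sqrt 2 - 1) \gamma \big)$$
as $d \to \infty$. For $\gamma = \frac 5 2$ this limit exceeds $1.02$. Now regard $\Delta^d$ as a $(k+1)$-face of $\Delta^n$. The two hyperplanes become $k$-flats at a common distance $t$ from $c$, and the second one is $F_t$. For $\gamma = \frac 5 2$ and $d \ge 4$,
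$$t^2 - t_k^2 = \frac{\gamma^2-1}{d(d+1)} > \Big( \frac 2 {k+1} \Big)^2 \ . $$
So for all large $k$ and all $n>k$, Theorem \ref{th1} becomes false if $36$ is replaced by $2$.

\section{Dimension $k=1$}

{\it Proof} of Proposition \ref{prop1.2}. Recall that $r = \frac 1 s$ is the squared distance of the line $F$ from the origin. \\

i) Let $r \le \frac 1 2$. Let $x \ne x'$ be the endpoints of $F \cap \Delta^n$ and $\ell := |x-x'|$. Computing the area of the parallelogram spanned by $x$ and $x'$ in two ways gives $r \ell^2 = |x|^2 |x'|^2 - \langle x, x' \rangle^2$. Therefore
$$1 - (1-r) \ell^2 = (1 - |x|^2)(1-|x'|^2) + \langle x, x' \rangle \big( 2 - \langle x, x' \rangle \big) \ge 0 \ . $$
Equality holds if $x = e_1$ and $x'$ lies in the opposite facet. For these lines $r = \frac{|x'|^2}{1+|x'|^2}$, which takes every value in $[\frac 1 {n+1}, \frac 1 2]$. \\

ii) Let $r > \frac 1 2$, that is, $s<2$. We use K\"onig's solution for the triangle \cite[Proposition 1.2]{K2}. The maximal length of a chord of $\Delta^2$ whose line has distance $\rho$ from the centroid is
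$$M(\rho) = \left\{\begin{array}{l@{\qquad}l}
\frac 1 {2 \sqrt 3} \big( \rho + \sqrt{\rho^2 - 1/6} \, \big)^{-1} \ , & \frac 1 {\sqrt 6} < \rho \le \frac 5 {4 \sqrt 6} \ , \\[2mm]
\frac{2 \sqrt 2} 3 - \frac 2 {\sqrt 3} \rho \ , & \frac 5 {4 \sqrt 6} \le \rho < \sqrt{\frac 2 3} \ .
\end{array}\right. $$
This function is decreasing. For $\rho = \sqrt{r - 1/3}$ it equals the value stated in Proposition \ref{prop1.2}. That value is attained in $\Delta^n$ by a line in the plane of a $2$-face.

Conversely, let $A(F) > 0$. As in Section 4, we have $z_1 > 1 > z_2$. Hence $\{ x \in \Delta^n \ | \ \langle x, z \rangle = 1 \}$ is a simplex with one vertex on each edge $[e_1,e_j]$, $j \ge 2$. It contains $F \cap \Delta^n$, so $A(F)$ is at most the length of its longest edge. That edge is a chord of a $2$-face of $\Delta^n$. The line through it lies in the hyperplane $\langle x, z \rangle = 1$, and therefore has distance at least $\sqrt r$ from the origin. Its distance from the centroid of the $2$-face is thus at least $\sqrt{r-1/3}$. As $M$ is decreasing, $A(F) \le M(\sqrt{r-1/3})$. \hfill $\Box$

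\end{document}
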